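\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{Remark}{Remark}{\bfseries}{\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}
\title{Tied to the Pole: 3D Morphs for Cycle Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two crossing-free straight-line 3D drawings of an $n$-vertex tree can always be morphed into each other in $O(n)$ linear steps. We determine what happens for a cycle. Even if both drawings are unknotted and a morph exists, the number of steps is not bounded by any function of $n$. If the coordinates have polynomially many bits, doubly exponentially many steps are sometimes necessary, and this many suffice for every graph. Deciding whether a morph exists is PSPACE-complete, again for unknotted cycles. The lower bounds come from a universality theorem: unknotted drawings of a cycle can simulate any system of strict homogeneous quadratic inequalities.
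\end{abstract}

\section{Introduction}

A straight-line drawing of a graph in $\R^3$ is \emph{crossing-free} if its vertices are distinct, no vertex lies on a non-incident edge, and non-adjacent edges are disjoint. In a \emph{linear morph} all vertices travel simultaneously along segments, each at constant speed. A \emph{crossing-free 3D morph} is a finite sequence of linear morphs, its \emph{steps}, during which the drawing stays crossing-free. The crossing-free drawings of an $n$-vertex graph form an open set $\D\subset\R^{3n}$. Hence such a morph exists exactly when the two drawings lie in the same component of $\D$.

In the settings studied so far, the number of steps is polynomial in $n$, whatever the coordinates. Topologically equivalent planar drawings can be morphed within the plane in $O(n)$ steps~\cite{alamdari}. Arbitrary planar drawings can be morphed through 3D in $O(n^2)$ steps~\cite{buchin}. Arseneva et al.~\cite{pole} showed that $O(\log n)$ steps suffice for planar drawings of trees, and that $\Theta(n)$ is the right bound for 3D drawings of trees. They ended with the next case, 3D drawings of a cycle. They observed that an algorithm producing morphs with polynomially many steps would bear on unknot recognition, a problem in NP and in co-NP~\cite{hlp,lackenby}, and they considered an easy extension unlikely.

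The question we address is how hard this case really is. How many steps can a cycle require, and can one tell whether a morph exists at all? We answer both questions. The difficulty has little to do with knot types, since all our examples are \emph{unknotted}, that is, ambient isotopic to a circle.

First, no function of $n$ bounds the number of steps. For one fixed cycle, drawings on a grid of side $W$ may need $W^{\Omega(1)}$ steps. Second, drawings whose coordinates have $n^{O(1)}$ bits may need $2^{2^{n^{\Omega(1)}}}$ steps. Both bounds have the right form: for every graph, $W^{O(n)}2^{2^{n^{O(1)}}}$ steps suffice whenever a morph exists. Third, deciding whether a morph exists is PSPACE-complete. All three lower bounds follow from our main result, Theorem~\ref{thm:univ}, which simulates systems of polynomial inequalities by drawings of a cycle.

The closest earlier results concern the existence of morphs. Isotopic linear embeddings need not be linearly isotopic, as shown by Starbird~\cite{starbird} for a complex, by Knoblauch~\cite{knoblauch} for arcs spanning a cube, and by Calvo~\cite{calvo} for hexagonal trefoils. When edge lengths are \emph{fixed}, there are locked unknots~\cite{biedl,cj}, and reconfiguring linkages is PSPACE-hard~\cite{akrw,reif}. In a morph, however, edges stretch freely, so rigidity has to come from straightness alone. We borrow from~\cite{biedl,cj} the idea of doubling a path to obtain an unknot. Computing with collinear points goes back to von Staudt, and doing so with strict inequalities to Mn\"ev~\cite{mnev}. Repeated squaring is used as in~\cite{gps}.

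Sect.~\ref{sec:upper} proves the upper bound. Sect.~\ref{sec:lower} states the universality theorem and derives the lower bounds from it. Sect.~\ref{sec:univ} proves the universality theorem, and Sect.~\ref{sec:concl} lists open problems.

\section{Morphs of 3D drawings of graphs}\label{sec:upper}

Being crossing-free is a conjunction of conditions on at most four vertices each. So $\D$ has a quantifier-free description by $n^{O(1)}$ polynomials with bounded degrees and bounded integer coefficients.

\begin{theorem}\label{thm:upper}
Let $\Gamma,\Gamma'$ be crossing-free 3D drawings of an $n$-vertex graph with integer coordinates in $[-W,W]$. If there is a crossing-free 3D morph between them, then there is one with $W^{O(n)}2^{2^{n^{O(1)}}}$ steps.
\end{theorem}

We use quantifier elimination in the following form~\cite[Chapter 14]{bpr}. Take a formula with one free variable, $O(1)$ quantifier blocks, and $n^{O(1)}$ variables and polynomials of bounded degrees and coefficients. It is equivalent to a quantifier-free formula whose integer coefficients have $2^{n^{O(1)}}$ bits. The critical points below are those of Grove and Shiohama~\cite{gs}; see also~\cite{fu}.

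\begin{proof}
Let $\D^\circ$ be the intersection of $\D$ with the open unit ball, and let $g$ be the distance to the complement of $\D^\circ$. Scale $\Gamma$ and $\Gamma'$ by $1/(4nW)$. Since $\D$ is invariant under scaling, they are joined by a path in $\D^\circ$. Disjoint segments with integer endpoints in $[-W,W]^3$ have distance $\Omega(W^{-2})$, so $g(\Gamma),g(\Gamma')=\Omega(1/(nW^3))$.

Call a point of $\D^\circ$ \emph{critical} if it lies in the convex hull of its nearest points in the complement. The values of $g$ at critical points form a semi-algebraic set. If this set contained an interval, semi-algebraic choice would give a differentiable curve $c$ of critical points with $g(c(\lambda))=\lambda$. But some nearest point $y$ of $c(\lambda)$ has $(y-c(\lambda))\cdot c'(\lambda)\ge0$, whence $g(c(\lambda+h))\le\lambda+o(h)$ for $h>0$, a contradiction. So there are finitely many critical values. By Carath\'eodory's theorem they are defined by a formula of the above kind. Hence each is a root of a nonzero integer polynomial with coefficients of $2^{n^{O(1)}}$ bits, and is at least $2^{-2^{n^{O(1)}}}$.

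Let $\lambda_0$ be the minimum of $g(\Gamma)$, $g(\Gamma')$ and half the least critical value. At a non-critical point, some direction makes an obtuse angle with the directions to all nearest points, and the same direction works in a neighborhood. A partition of unity thus gives a flow along which $g$ increases at a rate bounded from below on any band $\lambda_1\le g\le\lambda_0$ with $\lambda_1>0$. This flow pushes our path into $\{g\ge\lambda_0\}$.

A maximal $\lambda_0/4$-separated subset of $\{g\ge\lambda_0\}$ has $O(1/\lambda_0)^{3n}$ points. Following the path, we reach $\Gamma'$ from $\Gamma$ through distinct such points by segments shorter than $\lambda_0$. These segments lie in $\D^\circ$. \qed
\end{proof}

\section{Morphs of 3D drawings of cycles}\label{sec:lower}

In this section we show that the dependence on $W$ and the double exponential in Theorem~\ref{thm:upper} are both unavoidable.

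\begin{theorem}\label{thm:lower}
There are constants $n_0$ and $c>0$ such that, in each of the following cases, there are two unknotted crossing-free 3D drawings that can be morphed into each other, but only with at least the stated number of steps.
\begin{enumerate}
\item[(i)] For every large $W$: drawings of the $n_0$-vertex cycle with integer coordinates in $[-W,W]$, and $W^c$ steps.
\item[(ii)] For infinitely many $n$: drawings of the $n$-vertex cycle with integer coordinates of $n^{O(1)}$ bits, and $2^{2^{n^c}}$ steps.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pspace}
Deciding whether there is a crossing-free 3D morph between two given drawings of a cycle with rational coordinates is PSPACE-complete, even if both drawings are promised to be unknotted.
\end{theorem}

Let $f_1,\dots,f_m$ be homogeneous integer polynomials of degree $1$ or $2$ in $\uu=(u_1,\dots,u_d)$. Put $\sigma(\uu)=\min_j f_j(\uu)$, and consider the open cone $S=\{\uu:\sigma(\uu)>0\}$. Its \emph{size} $M$ is $d$ plus the sum of the absolute values of all coefficients. Let $S_\rho=\{\uu\in S:\|\uu\|_\infty\le\rho\}$.

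\begin{theorem}[Universality]\label{thm:univ}
There is a constant $D$ with the following property. For every such cone there are an integer $n$ with $d\le n\le M^{O(1)}$, a rational $\rho\in(0,1/2)$, a union $\U$ of components of the space of crossing-free drawings of the $n$-vertex cycle, and continuous maps $\Phi\colon S_\rho\to\U$ and $\Psi\colon\U\to S$ such that:
\begin{enumerate}
\item[(a)] Every $\Phi(\uu)$ is unknotted. Its coordinates are polynomials of bounded degree in $\uu$ and $\sigma(\uu)$. These have rational coefficients and, like $\rho$, can be computed in time $M^{O(1)}$.
\item[(b)] $\|\Psi(\Phi(\uu))-\uu\|_\infty\le\sigma(\uu)/(100M)$.
\item[(c)] Along a linear morph within $\U$, every coordinate of $\Psi$ is a rational function of time of degree at most $D$.
\end{enumerate}
\end{theorem}

By (b), the segment from $\uu$ to $\Psi(\Phi(\uu))$ lies in $S$. Also, any path in $S$ between points of $S_\rho$ can be scaled into $S_\rho$. Therefore \emph{$\Phi(\uu)$ can be morphed to $\Phi(\uu')$ if and only if $\uu$ and $\uu'$ lie in the same component of $S$.}

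\begin{proof}[Theorem~\ref{thm:pspace}]
Membership holds because connectivity of two points in a semi-algebraic set is in PSPACE~\cite{canny}. For hardness we use the following PSPACE-complete problem~\cite{gkmp}: given a 3-CNF formula and two satisfying assignments, can one be changed into the other by flipping one variable at a time, always satisfying the formula?

Take a real variable $r$, and one real variable $u_\ell$ for each literal $\ell$. Define $S$ by
\[
r>0,\qquad u_\ell>0,\qquad u_\ell\,u_{\neg\ell}<r^2,\qquad \textstyle\sum_{\ell\in C}u_\ell>3r\ \text{ for every clause }C.
\]
Encode an assignment by $r=\rho/4$, with $u_\ell=4r$ for true literals and $u_\ell=r/8$ for false ones. A legal flip gives a path in $S$: first lower one literal, then raise its negation.

Conversely, at any point of $S$ the literals with $u_\ell>r$ form a consistent partial assignment that satisfies every clause. All its completions are connected by legal flips. At nearby points this partial assignment can only grow, so the class of its completions is locally constant on $S$. Thus the two assignments are connected by flips if and only if their encodings are connected in $S$. Now apply $\Phi$. \qed
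\end{proof}

For Theorem~\ref{thm:lower} we force the morph through a thin curved corridor.

\begin{lemma}\label{lem:corridor}
There are constants $J$ and $\Delta$ with the following property. Let $t$ and $y$ be rational functions of degree at most $2D$ on a time interval, let $I\subseteq[0,1]$ be an interval, and let $0<w\le1$. If $|y-t^{2^J}|=O(w)$ whenever $t\in I$, then the values of $t$ cover a part of $I$ of length $O(w^{1/\Delta})$.
\end{lemma}

\begin{proof}
Let $E=4D$. Some nonzero polynomial $F$ of degree at most $E$ in each variable satisfies $F(t,y)\equiv0$, because this amounts to $E^2+1$ linear conditions on $(E+1)^2$ coefficients. Scale $F$ so that its largest coefficient has absolute value $1$. Choose $J$ with $2^J>E$. Then $f(t)=F(t,t^{2^J})$ has the same nonzero coefficients as $F$, and degree at most $\Delta=E+2^JE$. On the covered part of $I$, which is an interval, $|f|=O(w)$. By Lagrange interpolation, $|f|$ reaches $\Omega(l^\Delta)$ on every subinterval of $[0,1]$ of length $l$. \qed
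\end{proof}

\begin{proof}[Theorem~\ref{thm:lower}]
We use variables $r>0$, $t=y_0,y_1,\dots,y_J$ and $v_0,\dots,v_k$. We write the inequalities for $r=1$; they are to be homogenized with $r$, and from now on each variable stands for its ratio to $r$. Require
\[
v_j>0,\qquad v_{j+1}<v_j^2,\qquad |y_{j+1}-y_j^2|<v_k
\]
for all meaningful $j$. If $0\le t\le1$ and $v_0\le1$, these imply $|y_J-t^{2^J}|=O(v_0^{2^k})$. By Theorem~\ref{thm:univ}(c), Lemma~\ref{lem:corridor} applies to $t$ and $y_J$ during each step of a morph. We apply $\Phi$ to points with $r=\rho/2$, and finally scale both drawings to clear denominators.

(i) Fix $k$ with $2^k\ge2\Delta$, and add the inequality $v_0<t$. The cone, and hence $n_0$, is now fixed. It contains the curve $y_j=t^{2^j}$, $v_0=t/2$, $v_{j+1}=v_j^2/2$ for $0<t\le1$. For a large integer $q$, take the points of this curve with $t=1/q$ and $t=3/q$. Their drawings can be morphed into each other, and by (a) their integer coordinates are at most $q^{O(1)}$. By (b), in any morph $t$ covers $I=[1.5/q,\,2.5/q]$. There $v_0<3/q$, so one step covers length $O(q^{-2})$. Hence $\Omega(q)$ steps are needed.

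(ii) Add instead the inequality $v_0<2(2t-1)^2+1/4$. Take the two points with all $v_j=2$, and with all $y_j=0$ or all $y_j=1$. They are connected in $S$. Indeed, lower $v_k,\dots,v_0$ in this order to the values given by $v_0=1/8$ and $v_{j+1}=v_j^2/2$; move $t$ from $0$ to $1$ keeping $y_j=t^{2^j}$; and raise the $v_j$ again. In any morph $t$ covers $I=[3/8,5/8]$, where $v_0<1/2$. Hence $\Omega(2^{2^k/\Delta})$ steps are needed. Both $n$ and the bit lengths are $k^{O(1)}$, and $n\ge k$. \qed
\end{proof}

\section{Simulating a cone with a cycle}\label{sec:univ}

In this section we prove Theorem~\ref{thm:univ}. We first express the inequalities by a planar point mechanism (Sect.~\ref{sec:mech}). Then we build a polygon in which the points of the mechanism are edges through a common center (Sect.~\ref{sec:skel}), and define $\Phi$ (Sect.~\ref{sec:phi}). The remaining edges form a frame that holds itself in place up to projective transformations. The frame has some play, but the play is forced to be much smaller than the slack in the inequalities. This is what makes the simulation exact (Sect.~\ref{sec:correct}).

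We begin with notation. Constants in $O$, $\Omega$ and $\Theta$ are absolute. Everything takes place in the ball of radius $100$, and two lines are \emph{$r$-close} if their parts in this ball have Hausdorff distance at most $r$. Let $K=[-1,1]^3$. A \emph{chord} is the intersection of a line with $10K$. The \emph{bracket} of oriented segments $e=pq$ and $f=p'q'$ is $[e,f]=\det(q-p,\,q'-p',\,p'-p)$. It vanishes exactly when they are coplanar, and its sign depends only on their oriented lines. We say that $f$ \emph{passes between} two nearly parallel, equally oriented segments if its brackets with them have opposite signs.

A \emph{skeleton} is a straight-line drawing, possibly with crossings and overlaps, of a path $p_1\dots p_l$ together with two triangles $p_1ab$ and $p_la'b'$. Its edges are called \emph{sticks}. Our cycle is
\[
p_1^+,\dots,p_l^+,\ a',b',\ p_l^-,\dots,p_1^-,\ b,a .
\]
Each of its vertices and edges \emph{represents} a vertex or stick of the skeleton. Each stick of the path is represented twice, once in each \emph{strand}.

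We fix constants $\theta\gg\eta\gg\tau>0$, each sufficiently small in terms of the previous ones. Here $\theta$ is smaller than all lengths and angles that are claimed below to be $\Omega(1)$. A \emph{copy} is a drawing of the cycle in which every vertex is within $\eta$ of the skeleton vertex it represents. The \emph{deviation} of an edge of a copy is the larger of the distances from the two ends of its stick to the line of the edge.

Two sticks \emph{touch} if they make an angle of at least $\theta$ and contain points that are within $\eta$ of each other and at least $\theta$ from the ends. We will list certain touching pairs, the \emph{contacts}, each with a sign. A copy is \emph{faithful} if all pairs of edges representing a contact have a bracket of that sign. We use three elementary facts.
\begin{description}
\item[(F1)] If two edges of a copy represent touching sticks and are coplanar, then they cross. Indeed, their lines meet within $O(\eta)$ of the touching points.
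\item[(F2)] Suppose that an edge $f$ of a copy passes between two edges whose sticks touch that of $f$ and whose lines are $r$-close, with $r=O(\eta)$. Then $f$ passes within $O(r)$ of both. Indeed, some line interpolating the two is coplanar with $f$, and so meets it.
\item[(F3)] Let the unit directions of three lines have determinant $\Omega(1)$ in absolute value. If the first two pass within $r$ of a point, and the third passes within $r$ of each of them, then the third passes within $O(r)$ of that point.
\end{description}

We repeatedly choose parameters \emph{generically}, meaning that polynomially many nonzero polynomials of bounded degree must not vanish. This takes polynomial time: fix the parameters one by one, each from a polynomial-size set of dyadic rationals.

\subsection{A planar mechanism}\label{sec:mech}

A \emph{mechanism} consists of points in the $(y,z)$-plane and of \emph{tests}. Each point has a base position and is \emph{free}, \emph{sliding} or \emph{fixed}. A test is a triple of points with collinear base positions, with the demand that the middle point lie above, or that it lie below, the line through the other two.

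In a placement of the points, the \emph{value} of a point is its vertical displacement. The \emph{margin} of a test is the vertical distance from the middle point to the line, counted negatively if the point is on the wrong side. The placement is \emph{$\varepsilon$-valid} if all points move by at most $1/2$, sliding and fixed points move horizontally by at most $\varepsilon$, fixed points have values in $[-\varepsilon,\varepsilon]$, and all margins are at least $-\varepsilon$.

\begin{lemma}\label{lem:mech}
In polynomial time one can compute an integer $M_1=M^{O(1)}$ and a mechanism, including sliding points whose values are called $u_1,\dots,u_d$ and $s$, such that:
\begin{enumerate}
\item[(i)] In an $\varepsilon$-valid placement with $s>0$ and $s\ge M_1\varepsilon$, we have $\uu\in S$.
\item[(ii)] Every $\uu\in S$ with $\|\uu\|_\infty\le1/(2M_1)$ extends to a $0$-valid placement with $s=\sigma(\uu)/M_1$, margins at least $s/M_1$, and displacements at most $M_1\|\uu\|_\infty$. This placement is polynomial of bounded degree in $\uu$ and $\sigma(\uu)$.
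\item[(iii)] The base positions lie in $[-8,8]\times[-4,4]$, and the abscissas within a test differ by at least $1$. The base positions are affine functions of certain points, the \emph{generators}, each of which may be chosen freely in a box. Translating all generators translates the mechanism. For generic generators, no line of a test contains a fourth point, all abscissas are distinct, and no point shares its ordinate with another point that is fixed or is $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $u_i$ and $s$, and one fixed point that serves as zero, are generators in $[-1,1]^2$. We use two gadgets.

\emph{Linear inequalities.} Let $A,B$ be sliding or fixed points, possibly equal, with abscissas in $[-4,4]$ and values $\alpha,\beta$. Add sliding generators $P\in[-8,-7]\times[-1,1]$ and $P'\in[7,8]\times[-1,1]$, with values $p,p'$. Add fixed points at the midpoints of $AP$ and $BP'$, and a sliding point with value $w$ at the midpoint of $PP'$. Tests on these three triples can demand $p<-\alpha$, $p'<-\beta$ and $w<(p+p')/2$, or the three reverse inequalities. So we can bound $w$ by $-(\alpha+\beta)/2$ from either side.

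To demand $\ell>0$ for an integer linear form $\ell$ in the values, write $\ell$ as a sum of $2^h$ terms, with $h\ge2$ even, each term being zero, a value, or the negative of a value. For a term $-\alpha$, apply the gadget with $A=B$ to get a point with value below $-\alpha$. Combine the terms along a complete binary tree, alternating the direction of the bounds, so that the root has value below $2^{-h}\ell$. Finally, declare the root fixed.

In an $\varepsilon$-valid placement this forces $\ell\ge-O(h2^h)\varepsilon$. Conversely, if $\ell\ge s>0$, let each new sliding point miss its bound by $2s/M_1$. For large $M_1$, all margins are then at least $s/M_1$, including the one at the root.

\emph{Products.} For each monomial $qu_iu_j$ of each quadratic $f$, put $\alpha=qu_i$ and $\beta=u_j$. Add two generators in $[-1,1]^2$: a sliding point with value $\gamma$, and a free point $G$. In coordinates centered at the base position of $G$, add sliding points at $\pm(1,-1)$, $\pm(3,3)$ and $(\pm2,0)$. Their \emph{targets} are $\alpha$ for the first pair, $-\alpha$ for the second, and $\pm2\beta-\gamma$ for the third. Demand, by linear inequalities, that each of the six values differ from its target by less than $s$. Three tests demand that $G$ lie above the lines through the first two pairs and below the line through the third.

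If the targets are met exactly, these tests say that $G=(y,z)$ satisfies
\[
|y-\alpha|<z<\beta y-\gamma .
\]
As $|\beta|\le1$, this is solvable if and only if $\gamma<\alpha\beta$.

Finally, let $M_0$ be a large constant times $M$. Demand $f-M_0s>0$ for each linear $f$. For each quadratic $f$ demand $\sum\gamma-M_0s>0$, where the sum runs over its monomials.

For (i), choose $M_1$ so large that every demanded linear form is at least $-s$. The six values of a product are then within $2s$ of their targets, so $\gamma\le\alpha\beta+O(s)$. Hence every $f$ is at least $(M_0-O(M))s>0$. For (ii), meet all targets exactly, and put $\gamma=\alpha\beta-s$ and $G=(\alpha,s/2)$. Every demanded linear form is then at least $s$.

In (iii), only the claim on generic generators needs proof. Distinct points are distinct combinations of generators, except for the seven points of a product. Those have distinct abscissas, and none is fixed. Now take a test and a fourth point. The point may involve a generator that the test does not involve. Otherwise it belongs to the same product as the test, or the test is on a segment $AP$ or $BP'$ and the point is independent of $P$, respectively $P'$. In each case it is generically off the line. \qed
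\end{proof}

\subsection{The skeleton}\label{sec:skel}

We build the skeleton in five steps. It is highly degenerate, and is perturbed only in Sect.~\ref{sec:phi}.

\paragraph{Step 1 (lay out rulers).}
We maintain a finite set $X$ of dyadic points of $K$ and a set of sticks called \emph{rulers}. Every ruler contains two points of $X$ at distance at least $1/2$. Initially $X=\{-1,0,1\}^3$, and every chord through three of these points is a ruler. Each later point is added as the crossing, at an angle $\Omega(1)$, of two rulers spanned by earlier points.

Any point of $K$ with $t$-bit dyadic coordinates can be added with $O(t)$ such crossings. Work first in the face $z=1$, with coordinates $(x,y)$. The point $(0,\frac12)$ is the crossing of the segments $(-1,0)(1,1)$ and $(1,0)(-1,1)$. Given $(a,1)$, the ruler through $(a,1)$ and $(\pm1,-1)$ crosses $y=0$ at $(\frac{a\pm1}2,0)$. The ruler through that point and $(0,\frac12)$ crosses $y=1$ at $(-\frac{a\pm1}2,1)$. Starting from $-1,0,1$, the maps $a\mapsto-\frac{a\pm1}2$ reach every $t$-bit dyadic number of $[-1,1]$ in $t$ rounds. By symmetry we can reach all dyadic points on the edges of $K$. Points on faces, and then interior points, are crossings of axis-parallel rulers.

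The \emph{axes} are the axis-parallel chords through the points of $X$, together with two more per such chord, in the planes of the faces of $K$, that connect it to an edge of $K$. The union of the axes is then connected. Note that adding a point on a face of $K$ creates only rulers and axes in the planes $x,y,z\in\{-1,0,1\}$, apart from the axis through the point perpendicular to that face.

\paragraph{Step 2 (set the pole and the cages).}
The triangle $p_1ab$, called the \emph{flag}, is a fixed triangle in $[-1,1]^2\times\{20\}$. The \emph{pole} is the stick from $p_1$ through the origin to the plane $z=-10$. The triangle $p_la'b'$ and the stick $p_{l-1}p_l$ are fixed in $K$, and are not coplanar.

Let $e$ be a stick and $q$ a point on it. Among the vectors from $q$ to the corners of $\frac12K$ there are two, $d_1$ and $d_2$, whose determinant with the unit direction of $e$ is $\Omega(1)$ in absolute value. Let $\ell_i=q+\R d_i$, and let $C$ be a large constant. For $i=1,2$, choose two sticks that touch $e$ near $q$ and are $\tau$-close to the lines $\ell_i\pm C\tau d_{3-i}$. Then $e$ passes between them, and we record these contacts. Doing this at two points $q$ at distance $\Omega(1)$ from each other and from the ends of $e$ gives a \emph{cage} for $e$. By (F2) and (F3):
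\begin{equation}\label{eq:cage}
\parbox{0.85\textwidth}{In a faithful copy, if the edges of a cage have deviation at most $\tau$, then the edges representing the caged stick have deviation $O(\tau)$.}
\end{equation}

Add to $X$ a dyadic grid in $K$ of mesh much smaller than $\tau$. Make a ruler of every chord through two grid points at distance at least $1/2$. This constant number of rulers provides a cage for \emph{every} stick that has a part of length $\Omega(1)$ in $5K$.

The sides of the flag are out of their reach, so we cage them with \emph{needles}. For each of the $24$ lines required, take a nearby stick from a dyadic \emph{head} in the plane $z=32$, through a dyadic point in the plane $z=0$, down to the plane $z=-10$. Choose these sticks generically, so that they avoid each other, the pole and the sides of the flag. Give each a second such stick with the same head, so close to the first that the thin triangles they span still avoid each other, the pole and the sides of the flag. The two sticks are the \emph{legs} of a needle. Every leg meets the planes $z=0$ and $z=1$ in dyadic points of $K$. Add these to $X$, and count the legs as rulers.

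Let $o=(\frac14,\frac12,\frac12)$. Add to $X$ the points where the $y$-parallel and $z$-parallel chords through $o$ leave $K$. Nothing so far depends on $S$.

\paragraph{Step 3 (mount the mechanism).}
Identify the plane of the mechanism with the plane $x=\frac12$ by
$(y,z)\mapsto(\frac12,\ \frac12+2^{-10}y,\ \frac12+2^{-10}z)$.
The \emph{pointer} of a point is the stick through $o$ and its base position, between the planes $x=\frac18$ and $x=\frac78$. The \emph{lever} of a test is a stick in a plane $x=\mathrm{const}\in[\frac58,\frac34]$, a different plane for each test. It projects from $o$ onto the part of the test's line with $|y|\le9$. It has contacts with the three pointers of the test. Their signs say that, seen from $o$, the middle point is on the demanded side of the lever and the other two are on the opposite side.

The \emph{tracks} are the $z$-parallel chords through the sliding and fixed points, and the $y$-parallel chords through the fixed points and through $s$. The last of these is the \emph{hub}. Add to $X$ the points where the tracks leave $K$, so that the tracks are axes.

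Choose the generators and the planes of the levers generically. Pointers and levers lie in the open cube $(0,1)^3$, which no ruler or axis of this step enters except the tracks. So, by Lemma~\ref{lem:mech}(iii), a lever meets only its three pointers. A pointer meets only its levers, its tracks, and sticks whose lines pass through $o$, and it is parallel to none of these.

\paragraph{Step 4 (add sleeves).}
The axes themselves are not sticks. Instead we put several coincident sticks on each axis and give each an \emph{offset} vector. The sign of a contact in this step is the sign obtained when every stick is translated by a small positive multiple of its offset. Sticks from earlier steps have offset zero. We describe the construction for a $z$-parallel axis $L$, with offsets in the $(x,y)$-plane; for the other axes, permute the coordinates cyclically.

Let sticks $A,B$ on $L$ have offsets $\alpha,\beta$, and let $\nu\cdot\alpha>\nu\cdot\beta$. The \emph{$\nu$-witnesses} of $(A,B)$ are the two chords in the planes $z=\pm2$ that meet $L$ and are perpendicular to $\nu$. They have offset $(\alpha+\beta)/2$ and contacts with $A$ and $B$, so they pass between $A$ and $B$. Witnesses do not meet $K$.

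Fix a generic $\kappa\in[\frac34,\frac78]$. A \emph{sleeve} is a pair $(A,B)$ with $\alpha-\beta$ a positive multiple of $(1,\kappa)$, together with its witnesses for $\nu=(2,-1)$ and $\nu=(-1,2)$. A \emph{mirrored sleeve} is the same with the second coordinate negated throughout.

Number the axes $L_1,L_2,\dots$ so that $L_1$ is the hub and each later axis crosses an earlier one. Give $L_i$ a sleeve with offsets $\pm2^{-i}(1,\kappa)$. Record the contacts expressing that the following sticks pass between the two sticks of the sleeve of $L_i$:
\begin{itemize}
\item both sticks of the sleeve of each later axis crossing $L_i$;
\item each ruler that crosses $L_i$ at a point of $X$, at an angle of at least $45^\circ$;
\item each pointer, if $L_i$ is the $y$- or $z$-parallel axis through $o$, or is one of that pointer's tracks other than the hub.
\end{itemize}
These are the signs given by the offsets, because $2^{-i-1}<\kappa2^{-i}$ and $\kappa$ is generic.

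The hub gets more. Let $N$ be the number of axes plus $|X|$, and let $k$ be an even integer that is a large constant times $N+\log M_1$. Call the sleeve of the hub $(A_k,B)$. For $0\le j<k$, add a stick $A_j$ on the hub whose offset exceeds that of $B$ by $16^{k-j}(1,(-1)^j\kappa)$. Make $(A_j,B)$ a sleeve for even $j$ and a mirrored sleeve for odd $j$. Give $(A_j,A_{j+1})$ witnesses for $\nu=(1,-(-1)^j)$; this is possible since $16(1-\kappa)>1+\kappa$. One last contact, whose sign is not taken from the offsets, says that \emph{the pointer of $s$ passes above $A_0$}. Finally, scale all offsets by a common factor so that their lengths are at most $1$.

\paragraph{Step 5 (connect).}
We now have many pieces: the pole with the flag, the needles, single sticks, and the last stick with its triangle. List them in this order. Join the end $p$ of each piece to the start $p'$ of the next by a path $p\,w\,w'\,p'$, where $w$ and $w'$ are near corners of $K$.

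A line passes near at most two corners of $K$. So we can choose $w$ at distance $\Omega(1)$ from the line of the stick ending at $p$, and then $w'$ at distance $\Omega(1)$ from the lines $pw$ and $wp'$ and from the line of the stick starting at $p'$. Choose $w$ and $w'$ generically. Then the new sticks avoid all non-adjacent pointers and levers, and those adjacent to a pointer or lever avoid all non-adjacent sticks.

Every two adjacent sticks now make an angle bounded away from $0$ and $\pi$ independently of $\eta$, except for the two legs of a needle. Every stick, except the sides of the flag, has a part of length $\Omega(1)$ in $5K$. Assign to each such stick a cage of rulers from Step~2. This completes the skeleton and its contacts. The size is $M^{O(1)}$.

\subsection{The map $\Phi$}\label{sec:phi}

Assign a vector $V(p)$ to each vertex $p$ of the skeleton, by perturbing the offsets generically and so slightly that the signs of Step~4 are unaffected. Let $\rho=2^{-M^{O(1)}}$ be small enough for what follows. This is possible because we only deal with polynomials of bounded degree whose coefficients have $M^{O(1)}$ bits.

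Given $\uu\in S_\rho$, take the placement of Lemma~\ref{lem:mech}(ii). Turn every pointer about $o$ so that it passes through its displaced point. Move every lever within its plane so that it projects to the line parallel to the one through the outer points of its test, halfway to the middle point. Then move every vertex $p$ by $\mu V(p)$, where $\mu=\rho\,\sigma(\uu)/M_1^2$.

Fix a downward vector $\omega$ of length at most $1$ that is not parallel to the plane of any two adjacent sticks. The drawing $\Phi(\uu)$ uses the moved skeleton for the $+$ strand and for $a,b,a',b'$. The $-$ strand is the $+$ strand translated by $\mu^5\omega$.

\begin{lemma}\label{lem:phi}
$\Phi(\uu)$ is a faithful copy, and it is crossing-free and unknotted.
\end{lemma}

\begin{proof}
Each pair of non-adjacent sticks falls under one of four cases.
\begin{enumerate}
\item The sticks are disjoint in the skeleton. They remain so, and a nonzero bracket keeps its sign.
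\item Neither is a pointer or lever, or adjacent to one. Their bracket is a polynomial in $\mu$ alone, and it is nonzero because its cubic coefficient is a bracket of generic vectors. So it has constant sign and absolute value at least $\rho\mu^3$.
\item One is a pointer. The other lies on a line through $o$, or on one of the pointer's tracks other than the hub. The bracket vanishes for $\mu=0$, whatever $\uu$ is. It equals $\mu(c+O(M_1\rho))$, where $c\ne0$ is independent of $\uu$ because $V$ is generic.
\item They are a pointer and one of its levers, or the pointer of $s$ and a stick on the hub. For $\mu=0$ the bracket has the intended sign and absolute value $\Omega(\sigma(\uu)/M_1^2)$. This dominates the change of $O(\mu)$.
\end{enumerate}
So all contacts have the right signs, and non-adjacent sticks are at distance $\Omega(\rho\mu^3)\gg\mu^5$. By the choice of $\omega$, the parallelograms between the two strands form an embedded band, and the edges of the two end loops meet the band only at its four corners. Thus $\Phi(\uu)$ is a crossing-free faithful copy.

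To see that it is unknotted, we may add vertices. In each strand, push the part of each needle above the plane $z=15$ down across the thin triangle it spans. These triangles meet nothing else, so this is an isotopy. Afterwards nothing pierces the flag. As $\omega$ points downward, the band and the triangles $p_1^+ab$ and $p_1^+bp_1^-$ form an embedded disk. An isotopy across this disk turns the cycle into the quadrilateral $p_l^+a'b'p_l^-$, which is unknotted. \qed
\end{proof}

\subsection{Correctness of the simulation}\label{sec:correct}

Consider any faithful copy. We name its edges after their sticks, using the $+$ strand unless stated otherwise. For edges $A,B$ on a $z$-parallel axis $L$, let $\delta(h)\in\R^2$ be the difference of their horizontal positions at height $h$. This is an affine function of $h$. The \emph{width} of $(A,B)$ is $m=\max_{h=\pm2}\|\delta(h)\|_\infty=O(\eta)$.

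Let $T$ be an edge whose stick touches $L$ and crosses it at height $h$. Let $\nu$ be a unit normal of the plane spanned by that stick and $L$. Let $F(A)$ be the bracket with $T$ of the part of $A$ between the heights $\pm2$. This is a polynomial in the coordinates of $A$ and $T$. In the skeleton, its differential with respect to $A$ is $\delta\mapsto c\,\nu\cdot\delta(h)$, where $c=\Theta(1)$ for a suitable orientation of $T$. In a copy, the differential changes by $O(\eta)$. By the mean value theorem,
\begin{equation}\label{eq:diff}
F(A)-F(B)=c\,\nu\cdot\delta(h)+O(\eta)\,m .
\end{equation}
The error is proportional to the width, however small that is. In particular, the $\nu$-witnesses of $(A,B)$ force $\nu\cdot\delta(\pm2)\ge-O(\eta)m$.

Let $m_j$ be the width of $(A_j,B)$ on the hub. Note that $m_0>0$, since a witness passes between $A_0$ and $B$.

\begin{lemma}\label{lem:sleeve}
In a faithful copy:
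\begin{enumerate}
\item[(i)] For a sleeve of width $m$ and $|h|\le1$, both coordinates of $\delta(h)$ are at least $m/10$.
\item[(ii)] $m_k\le2^{-k}m_0$.
\item[(iii)] The sleeve of every axis has width at most $2^{O(N)}m_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=O(\eta)$ bound the error factors. For a sleeve, write $\delta(h)=(\delta_1,\delta_2)$. At $h=\pm2$ the witnesses give $2\delta_1-\delta_2\ge-\zeta m$ and $2\delta_2-\delta_1\ge-\zeta m$. Hence at both heights
\[
\delta_1,\delta_2\ge-\zeta m\qquad\text{and}\qquad \delta_1-\delta_2\le(1+\zeta)m/2 .
\]
At a height where the width is attained, one coordinate therefore equals $m$ and the other is at least $(1-\zeta)m/2$. For $|h|\le1$ each of the two heights has weight at least $1/4$, and (i) follows.

For (ii), let $j$ be even; the odd case is its mirror image. Let $\delta$ and $\delta'$ belong to $(A_j,B)$ and $(A_{j+1},B)$. Evaluate them at the height where $m_{j+1}$ is attained. The second sleeve is mirrored, so $\delta_1'-\delta_2'\ge(3-\zeta)m_{j+1}/2$. The witness between $A_j$ and $A_{j+1}$ gives $\delta_1'-\delta_2'\le\delta_1-\delta_2+\zeta(m_j+m_{j+1})$. Together these give $(3-3\zeta)m_{j+1}\le(1+3\zeta)m_j$, so $m_{j+1}\le m_j/2$.

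For (iii), let a sleeve $(A,A')$ of width $m$ pass through an earlier sleeve $(T,T')$ of width $m'$. By (F2), both $A$ and $A'$ pass within $O(m')$ of $T$, so $F(A)$ and $F(A')$ are $O(m')$. Here $\nu$ is a coordinate vector, so \eqref{eq:diff} and (i) give $|F(A)-F(A')|=\Omega(m)$. Thus $m=O(m')$, and (iii) follows by induction. \qed
\end{proof}

The \emph{core} of an axis is the first edge of its sleeve. For $p\in X$, consider the cores of the three axes through $p$. Let $\hat p$ be the point where the line of the $x$-parallel core meets the plane spanned by the $y$-parallel core and the upper end of the $z$-parallel core. Then $|\hat p-p|=O(\eta)$, and the definition of $\hat p$ commutes with projective maps.

Let $c_1,\dots,c_4$ be the corners of $K$ whose coordinates have product $1$. A copy is \emph{normal} if $\hat p=p$ for the five points $0,c_1,\dots,c_4$, which are in general position.

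\begin{lemma}\label{lem:rigid}
In a normal faithful copy there is an $\varepsilon\le2^{O(N)-k}m_0$ that bounds the deviation of every ruler, in both strands, and of the sleeve edges of the tracks and of the $y$- and $z$-parallel axes through $o$. Moreover, every vertex is within $\eta/2$ of its position in the skeleton.
\end{lemma}

\begin{proof}
Let $\varepsilon_0\le2^{O(N)-k}m_0$ bound the widths of the sleeves of the axes. By (F2), the three cores at $p\in X$ pass within $O(\varepsilon_0)$ of each other. The first two therefore pass within $O(\varepsilon_0)$ of $\hat p$, and by (F3) so does the third. A ruler through $p$ passes through the sleeves of the two axes other than the one of its largest coordinate direction. So by (F2) and (F3) it also passes within $O(\varepsilon_0)$ of $\hat p$, in both strands.

Consider the $27$ initial points. Put $\xi(p)=\hat p-p$ and $\|\xi\|=\max_p|\xi(p)|=O(\eta)$. For each collinear triple $p,\frac{p+q}2,q$, the displaced points are within $O(\varepsilon_0)$ of a line. Hence
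\begin{equation}\label{eq:lin}
\bigl(\xi(p)+\xi(q)-2\xi(\tfrac{p+q}2)\bigr)\times(q-p)=O(\varepsilon_0+\|\xi\|^2).
\end{equation}
We claim that the linear system with right-hand side zero, and with $\xi=0$ at the five points, has only the zero solution.

Let $\{i,j,i',j'\}=\{1,2,3,4\}$ and consider the face center $f=(c_i+c_j)/2$. Then $\xi(f)$, $\xi(-f)$ and their sum are parallel to $c_i-c_j$, to $c_{i'}-c_{j'}$ and to $f$, respectively. These three vectors are independent, so $\xi$ vanishes at the face centers. Next, $\xi(-c_i)=t_ic_i$ for some $t_i$. The face diagonals give $t_i+t_j=0$ for all $i\ne j$, so $\xi$ vanishes at the corners. Finally, the points $(\pm1,\pm1,0)$ can only move vertically. Any two of them are collinear with a face center or with the origin, so any two of their displacements sum to zero, and all vanish. The other edge midpoints are symmetric. This proves the claim.

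Therefore \eqref{eq:lin} gives $\|\xi\|=O(\varepsilon_0+\|\xi\|^2)$, and so $\|\xi\|=O(\varepsilon_0)$. Each later point of $X$ is the crossing, at an angle $\Omega(1)$, of two rulers spanned by earlier points at distance at least $1/2$. Its error is thus at most a constant times the sum of $\varepsilon_0$ and the earlier errors. So $|\hat p-p|\le2^{O(N)}\varepsilon_0$ for all $p\in X$. All the edges in the statement pass close to two distant points $\hat p$, which proves the first assertion.

By the choice of $k$, we have $\varepsilon\le\tau$. By \eqref{eq:cage}, all edges have deviation $O(\tau)$. A vertex is the intersection of the lines of its two edges, so it is within $O(\tau/\theta)\le\eta/2$ of its position. The exception is the head of a needle. There the angle is a tiny constant, fixed before $k$, but both legs have deviation at most $\varepsilon$, so the same bound holds. \qed
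\end{proof}

Call two drawings \emph{equivalent} if some nonsingular $4\times4$ matrix sends the homogeneous coordinates $(p,1)$ of each vertex of one to a positive multiple of those of the corresponding vertex of the other. Equivalence maps edges to edges and preserves being crossing-free. Let $\U$ be the set of crossing-free drawings that are equivalent to a normal faithful copy. This copy, the \emph{normal form}, is unique, because a projective map that fixes five points in general position is the identity.

\begin{lemma}\label{lem:lock}
$\U$ is open and closed in $\D$, and the normal form is continuous on $\U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, all drawings close enough to a normal faithful copy are faithful copies within $2\eta/3$ of the skeleton. A projective map near the identity, depending continuously on the drawing, makes them normal. This gives openness and continuity.

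Let $\Gamma_i\in\U$ converge to $\Gamma\in\D$. Pass to a subsequence along which the normal forms converge to a normal copy $\Lambda$, and the matrices taking them to $\Gamma_i$, scaled to norm $1$, converge to a matrix $H\neq0$. For each vertex $v$ we have $H(\Lambda(v),1)=\lambda_v(\Gamma(v),1)$ with $\lambda_v\ge0$.

Suppose that $Hg=0$ for a unit vector $g\in\R^4$. The planes $x=0$, $y=0$, $z=0$ and $z=1$ are given by four independent linear forms, so one of these forms is $\Omega(1)$ in absolute value at $g$. Take two crossing axes in that plane. In the skeleton, the homogeneous coordinates $p,q$ and $p',q'$ of their ends satisfy $\alpha p+\beta q=\alpha'p'+\beta'q'$ with positive coefficients, and together with $g$ they span $\R^4$. Both facts persist under a change of $O(\eta)$, provided that we add a multiple of $g$ to the relation. So they hold in this form for the ends of the two cores in $\Lambda$.

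Apply $H$ to the relation. The four numbers $\lambda_v$ are not all zero, since $H\ne0$. Dividing by the last coordinate, we obtain a point common to the two cores in $\Gamma$. They are non-adjacent edges, so this is a contradiction.

Thus $H$ is nonsingular, all $\lambda_v$ are positive, and $\Lambda$ is equivalent to $\Gamma$. In particular $\Lambda$ is crossing-free. By (F1), no bracket of a contact vanishes in $\Lambda$, so $\Lambda$ is faithful and $\Gamma\in\U$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:univ}]
By Lemma~\ref{lem:lock}, $\U$ is a union of components. Given a drawing in $\U$, pass to its normal form and intersect the pointers with the plane $x=\frac12$. This is a placement of the mechanism. Let $\Psi$ be the vector of its values $u_1,\dots,u_d$. We first show that $\Psi\in S$.

Let $\varepsilon$ be as in Lemma~\ref{lem:rigid}. By (F2) and (F3), every pointer passes within $O(\varepsilon)$ of $o$ and of its tracks other than the hub. Replacing a pointer by the line through $o$ and its placed point therefore changes its brackets by $O(\varepsilon)$. A lever projects from $o$ to a line of bounded slope. Up to sign, its bracket with such a replaced pointer is $\Theta(1)$ times the signed vertical distance from the placed point to that line. So every test has margin at least $-O(\varepsilon)$, and the placement is $O(\varepsilon)$-valid.

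Now apply \eqref{eq:diff} to $(A_0,B)$, with $T$ the pointer of $s$ and $\nu$ pointing upward. The vector $\nu$ is within $1/100$ of the vertical, so Lemma~\ref{lem:sleeve}(i) gives $F(A_0)-F(B)=\Omega(m_0)$. The pointer passes above $A_0$, that is, $F(A_0)<0$. Hence $F(B)\le-\Omega(m_0)$. On the other hand $B$ has deviation at most $\varepsilon$, so $F(B)=-\Theta(1)\,s+O(\varepsilon)$. Therefore
\[
s\ge\Omega(m_0)-O(\varepsilon),\qquad\text{while}\qquad\varepsilon\le2^{O(N)-k}m_0\quad\text{and}\quad m_0>0 .
\]
By the choice of $k$, Lemma~\ref{lem:mech}(i) applies, and $\Psi\in S$.

In $\Phi(\uu)$, the five points $\hat p$ are within $O(\mu)$ of their positions. So the projective map that makes it normal is within $O(\mu)$ of the identity. By Lemma~\ref{lem:phi} it follows that $\Phi(\uu)\in\U$ and that $\Psi(\Phi(\uu))=\uu+O(\mu)$. This is (b), and (a) follows from the construction and Lemma~\ref{lem:phi}.

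Finally, a coordinate of $\Psi$ is computed from a bounded number of vertices by a fixed sequence of operations. We form the five points $\hat p$, find the projective map that sends them to their positions, apply it to one pointer, and intersect the result with a plane. So the coordinate is a rational function of the vertex coordinates whose degree is bounded by an absolute constant. This gives (c). \qed
\end{proof}

\begin{Remark}
No drawing in $\U$ is planar, since the brackets of the contacts do not vanish. In the terminology of Calvo~\cite{calvo}, who asked whether such polygons exist, the drawings $\Phi(\uu)$ are thus geometrically knotted unknots.
\end{Remark}

\section{Conclusions and Open Problems}\label{sec:concl}

Adding one edge to a path changes the 3D morphing problem completely. For paths a morph always exists and $O(n)$ steps suffice. For cycles, even unknotted ones, existence is PSPACE-complete, the number of steps is unbounded in terms of $n$, and it is doubly exponential in the worst case for inputs of polynomial bit length. In particular, the polynomial-step morphs considered in~\cite{pole} do not exist in general, whatever the complexity of unknot recognition may be.

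Several questions remain. Both of our drawings are genuinely three-dimensional. Do Theorems~\ref{thm:lower} and~\ref{thm:pspace} still hold if one of them is required to be planar? Our constant $n_0$ is enormous. What is the shortest cycle for which the number of steps is unbounded? Finally, the exponents in Theorems~\ref{thm:upper} and~\ref{thm:lower}(ii) are far apart. Is the worst case $2^{2^{\Theta(n)}}$?

\begin{thebibliography}{99}
\bibitem{alamdari} S. Alamdari, P. Angelini, F. Barrera-Cruz, T.M. Chan, G. Da Lozzo, G. Di Battista, F. Frati, P. Haxell, A. Lubiw, M. Patrignani, V. Roselli, S. Singla, B.T. Wilkinson. How to morph planar graph drawings. \emph{SIAM J. Comput.} 46(2):824--852, 2017.
\bibitem{akrw} H. Alt, C. Knauer, G. Rote, S. Whitesides. On the complexity of the linkage reconfiguration problem. In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, AMS, 2004.
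\bibitem{pole} E. Arseneva, P. Bose, P. Cano, A. D'Angelo, V. Dujmovi\'c, F. Frati, S. Langerman, A. Tappini. Pole dancing: 3D morphs for tree drawings. \emph{J. Graph Algorithms Appl.} 23(3):579--602, 2019. arXiv:1808.10738.
\bibitem{bpr} S. Basu, R. Pollack, M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. 2nd edition, Springer, 2006.
\bibitem{biedl} T. Biedl, E. Demaine, M. Demaine, S. Lazard, A. Lubiw, J. O'Rourke, M. Overmars, S. Robbins, I. Streinu, G. Toussaint, S. Whitesides. Locked and unlocked polygonal chains in three dimensions. \emph{Discrete Comput. Geom.} 26:269--281, 2001.
\bibitem{buchin} K. Buchin, W. Evans, F. Frati, I. Kostitsyna, M. L\"offler, T. Ophelders, A. Wolff. Morphing planar graph drawings through 3D. \emph{Computing in Geometry and Topology} 2(1), 2023.
\bibitem{calvo} J.A. Calvo. Geometric knot spaces and polygonal isotopy. \emph{J. Knot Theory Ramifications} 10(2):245--267, 2001.
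\bibitem{canny} J. Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC 1988}, 460--467.
\bibitem{cj} J. Cantarella, H. Johnston. Nontrivial embeddings of polygonal intervals and unknots in 3-space. \emph{J. Knot Theory Ramifications} 7(8):1027--1039, 1998.
\bibitem{fu} J.H.G. Fu. Tubular neighborhoods in Euclidean spaces. \emph{Duke Math. J.} 52:1025--1046, 1985.
\bibitem{gps} J.E. Goodman, R. Pollack, B. Sturmfels. The intrinsic spread of a configuration in $\R^d$. \emph{J. Amer. Math. Soc.} 3:639--651, 1990.
\bibitem{gkmp} P. Gopalan, P.G. Kolaitis, E. Maneva, C.H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.} 38(6):2330--2355, 2009.
\bibitem{gs} K. Grove, K. Shiohama. A generalized sphere theorem. \emph{Ann. of Math.} 106:201--211, 1977.
\bibitem{hlp} J. Hass, J.C. Lagarias, N. Pippenger. The computational complexity of knot and link problems. \emph{J. ACM} 46(2):185--211, 1999.
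\bibitem{knoblauch} T. Knoblauch. A trivial link with no linear unlinking. \emph{Proc. Amer. Math. Soc.} 96:709--714, 1986.
\bibitem{lackenby} M. Lackenby. The efficient certification of knottedness and Thurston norm. \emph{Adv. Math.} 387, 2021.
\bibitem{mnev} N.E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, 527--543, 1988.
\bibitem{reif} J.H. Reif. Complexity of the mover's problem and generalizations. In \emph{FOCS 1979}, 421--427.
\bibitem{starbird} M. Starbird. A complex which cannot be pushed around in $E^3$. \emph{Proc. Amer. Math. Soc.} 63:363--367, 1977.
\end{thebibliography}
\end{document}
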